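\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,mathtools,enumitem}
\usepackage{hyperref}

\newcommand{\CH}{\mathsf{CH}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bmid}{\mathbf{m}}
\newcommand{\bdelta}{\boldsymbol{\delta}}
\DeclareMathOperator{\supp}{supp}
\setlist[enumerate]{label={\upshape(\alph*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
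\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The least number of sprays covering the space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E50, 51N20, 14P10}
\keywords{Continuum hypothesis, sprays, Nash functions}

\begin{document}

\begin{abstract}
For $n\geq1$ and $d\geq4n$ we prove that $2^{\aleph_0}\leq\aleph_n$ holds if and only if $\R^d$ is a union of $(n+1)(d-n-1)+1$ sprays. Nothing is assumed about the centers, and the number is optimal. We also prove in $\ZFC$ that four sprays cover $\R^3$, that finitely many cover $\R^d$, and that $d+1$ never do when $d\geq5$. This improves the main theorem of Andretta and Izmestiev and refutes their conjecture.
\end{abstract}

\maketitle

\section{Introduction}
A set $X\subseteq\R^d$ is a spray with center $\bc$ if each sphere centered at $\bc$ contains only finitely many points of $X$. Schmerl introduced planar sprays in~\cite{Sch03}. De la Vega~\cite{Vega} proved in $\ZFC$ that three sprays, centered at the vertices of an equilateral triangle, cover the plane. Schmerl~\cite{Sch10} extended this to all triangles, and showed that $n+2$ sprays with distinct collinear centers cover the plane exactly when $2^{\aleph_0}\leq\aleph_n$.

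In~\cite[Question 2.4]{Sch12} Schmerl asked for the least number $s(d)$ of sprays covering $\R^d$. It is known that $s(d)\geq d+1$, and that $2^{\aleph_0}\leq\aleph_n$ implies $s(d)\leq(n+1)(d-1)+1$; see~\cite{EJM,Sch18}. Andretta and Izmestiev~\cite{AI} proved that this upper bound is exact, and characterizes $2^{\aleph_0}\leq\aleph_n$, if the centers are required to be in general position in a hyperplane. They conjectured that any $d+1$ affinely independent points are the centers of sprays covering $\R^d$. To our knowledge no value of $s(d)$ with $d\geq3$ has been determined, even under the continuum hypothesis $\CH$.

We remove the restriction on the centers. For $n\geq1$ and $d\geq4n$, the inequality $2^{\aleph_0}\leq\aleph_n$ is equivalent to $\R^d$ being a union of $(n+1)(d-n-1)+1$ sprays, and if $2^{\aleph_0}=\aleph_n$ this number is $s(d)$ (Theorem~\ref{th:main}). It is smaller than the number in~\cite{AI} by $n(n+1)$. In dimension three the continuum plays no role: $s(3)=4$, as witnessed by the vertices of a regular tetrahedron (Theorem~\ref{th:four}). In particular Schmerl's question is answered in every dimension under $\CH$:
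\[
s(2)=3,\qquad s(3)=4,\qquad s(d)=2d-3\quad(d\geq4).
\]
The conjecture of Andretta and Izmestiev fails for every simplex when $d\geq5$. When $d=3$ or $d=4$ it is not provable in $\ZFC$; for instance, for the tetrahedron $\mathbf0,\be_1,\be_2,\be_3$ it is equivalent to $\CH$ (Theorem~\ref{th:simplex}). Still, $s(d)$ has a finite bound that does not depend on the continuum (Theorem~\ref{th:finite}). Finally, we extend the theorem of~\cite{AI} to arbitrary finite sets of centers in a hyperplane (Theorem~\ref{th:coplanar}). The cases that we cannot settle are listed at the end.

Section~\ref{sec:prelim} introduces certain maps into $\R^d$, called nets, and Section~\ref{sec:criterion} shows that they are the only obstruction to a covering. This reduction is a variant of Schmerl's results on semialgebraic equivalence relations~\cite{Sch12,Sch18}, which build on~\cite{Vega}. We claim no novelty for it, but we prove it in the form we need. The new work is to decide when nets exist. This is done in Section~\ref{sec:counting} for general $d$, and in Section~\ref{sec:three} for $d=3$. The results on sprays are collected in Section~\ref{sec:main}.

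\section{Notation and preliminary results}\label{sec:prelim}
\subsection{Notation}
We work in $\ZFC$, and $d\geq2$ throughout. A \textbf{flat} is an affine subspace, and a set \textbf{spans} $\R^d$ if it lies in no hyperplane. A finite set $C\subseteq\R^d$ is \textbf{covering} if $\R^d=\bigcup_{\bc\in C}X_\bc$, with $X_\bc$ a spray centered at $\bc$. It is \textbf{generic} if the coordinates of its points are algebraically independent over $\Q$. We write $\partial_j=\partial/\partial t_j$ and $\partial_S=\prod_{j\in S}\partial_j$.

\begin{theorem}[Kuratowski~\cite{Kur}]\label{th:Kur}
Let $k\geq1$. A set $X$ has cardinality less than $\aleph_{k-1}$ if and only if $X^k=B_1\cup\dots\cup B_k$, where $B_j$ is finite on every line parallel to the $j$-th axis.
\end{theorem}

A \textbf{Nash} function is an analytic semialgebraic function. We use the following standard facts~\cite{BCR}. Let $K\subseteq F$ be real closed fields, let $z\in F^m$ be algebraically independent over $K$, and let $y\in F$ be algebraic over $K(z)$. Then $y=\varphi(z)$ for a Nash function $\varphi$ defined over $K$ on an open cell containing $z$. Algebraic identities over $K$ between such functions that hold at $z$ hold near $z$. Moreover $\partial_j\varphi\equiv0$ if and only if $y$ is algebraic over $K(z_i:i\neq j)$.

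\subsection{Nets}
\begin{definition}
A \textbf{$k$-net} is a Nash map $\bx(t_1,\dots,t_k)$ from a product of open intervals to $\R^d$ such that no $\partial_j\bx$ vanishes identically. Its \textbf{axes} are the sets
\[
A_j=\{\bc\in\R^d \mid \partial_j\|\bx-\bc\|^2\equiv0\}.
\]
It is a net \textbf{for} $C$ if $C\subseteq A_1\cup\dots\cup A_k$. Let $\nu(C)$ be the least $k$ such that there is a $k$-net for $C$, with $\nu(C)=\infty$ if there is none and $\nu(\emptyset)=0$.
\end{definition}

Two operations turn nets into nets. We can \emph{freeze} a variable at a generic value, and then the other axes can only grow. We can \emph{split} a variable, replacing it by a sum of new variables, each of which inherits its axis.

\begin{lemma}\label{lem:axes}
Let $\bx$ be a net.
\begin{enumerate}
\item If $j\in S$ and $\bc\in A_j$, then $\partial_S\|\bx\|^2=2\bc\cdot\partial_S\bx$. Hence $\partial_S\bx=\mathbf0$ and $\partial_S\|\bx\|^2=0$ whenever $\bigcup_{j\in S}A_j$ spans $\R^d$.
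\item Each non-empty $A_j$ is a flat orthogonal to a $2$-dimensional vector space $P_j$, so $\dim A_j\leq d-2$. The $P_j$ can be chosen so that $P_i\perp P_j$ whenever $A_i\cup A_j$ spans $\R^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), expand $\partial_S\|\bx-\bc\|^2=0$. For (b), note that $\bc\in A_j$ means $\partial_j\bx\cdot(\bx-\bc)\equiv0$, which is an affine condition on $\bc$. Fix a parameter $t^0$ where all $\partial_j\bx$ are non-zero. Let $\gamma_j$ be the curve obtained by varying only $t_j$, and let $W_j$ be the span of its velocities. Then $W_j\perp A_j$. Also $\dim W_j\geq2$, since $\gamma_j$ is a non-constant curve on a sphere. If $A_i\cup A_j$ spans, then (a) gives $\partial_i\partial_j\bx=\mathbf0$ and $\partial_i\bx\cdot\partial_j\bx=0$. So $\gamma_i'(t_i)\cdot\gamma_j'(t_j)=0$ for all $t_i,t_j$, that is, $W_i\perp W_j$. Choose $P_j\subseteq W_j$.
\end{proof}

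\section{Transforming coverings into nets}\label{sec:criterion}
\begin{theorem}\label{th:criterion}
A non-empty finite set $C\subseteq\R^d$ is covering if and only if $\nu(C)=\infty$ or $2^{\aleph_0}<\aleph_{\nu(C)-1}$.
\end{theorem}

Thus $C$ is not covering if $\nu(C)\leq2$, and if $\nu(C)=n+2$ it is covering exactly when $2^{\aleph_0}\leq\aleph_n$. The proof needs a passage from finite arrays to nets.

\begin{lemma}\label{lem:arrays}
Let $C=C_1\cup\dots\cup C_k$. Suppose that for every $n$ there is an array $\bx\colon\{1,\dots,n\}^k\to\R^d$ such that, on each line in direction $j$, the map $\bx$ is injective and $\|\bx-\bc\|^2$ is constant for all $\bc\in C_j$. Then $\nu(C)\leq k$.
\end{lemma}

\begin{proof}
By the product Ramsey theorem and compactness, there are a real closed field $F\supseteq\R$ and an array $\bx\colon(\omega+1)^k\to F^d$ that has the same properties and is indiscernible. This means that real polynomial relations between entries, and their negations, are preserved when the indices are moved by an order-preserving map in each coordinate.

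For $S\subseteq\{1,\dots,k\}$ let $L_S$ be generated over $\R$ by the coordinates of the entries $\bx(i)$ with $i_j<\omega$ for all $j\notin S$. Among these coordinates choose a transcendence basis $T_S$ of $L_S$ over the field generated by $\R$ and the $L_{S'}$ with $S'\subsetneq S$.

The family $T=\bigsqcup_ST_S$ is algebraically independent over $\R$. Otherwise take a minimal dependent subfamily, and a maximal $S$ such that $T_S$ meets it. Then a tuple $a$ from $T_S$ is dependent over $\R(b)$, where $b$ comes from sets $T_{S'}$ with $S'\nsupseteq S$. In each coordinate $j\notin S$, replace the index $\omega$ by a large finite index. This fixes $a$, preserves the dependence, and moves $b$ into the fields $L_{S\cap S'}$. That contradicts the choice of $T_S$.

Let $\bx^*=\bx(\omega,\dots,\omega)$, and let $L^j=L_S$ for $S=\{1,\dots,k\}\setminus\{j\}$. If $\bc\in C_j$, then $\|\bx^*-\bc\|^2\in L^j$. But $\bx^*$ is not algebraic over $L^j$: by indiscernibility, infinitely many distinct entries on the line through $\bx^*$ in direction $j$ would satisfy the same equations. Write $\bx^*=\varphi(z)$, where $z$ is a tuple from $T$ and $\varphi$ is a Nash map over $\R$. Since $L^j$ is algebraic over $\R(\bigcup_{S\not\ni j}T_S)$, the map $\varphi$ depends on some variable $z_j$ outside this union, while $\|\varphi-\bc\|^2$ does not for $\bc\in C_j$. Freezing all variables other than $z_1,\dots,z_k$ gives a net for $C$ with at most $k$ variables.
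\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:criterion}]
Suppose the sprays $X_\bc$ cover $\R^d$, and let $\bx$ be a $k$-net for $C$. Shrink its domain so that $\bx$ is injective on all lines parallel to the coordinate axes. The sets $B_j=\bigcup_{\bc\in C\cap A_j}\bx^{-1}[X_\bc]$ are as in Theorem~\ref{th:Kur}, so $2^{\aleph_0}<\aleph_{k-1}$.

Conversely, assume that $\nu=\nu(C)$ is infinite or that $2^{\aleph_0}\leq\aleph_{\nu-2}$. Let $K\subseteq\R$ be the real closure of the field generated by the coordinates of $C$, and let $B$ be a transcendence basis of $\R$ over $K$. For a real number or a point $y$, let $\supp y$ be the least subset of $B$ over which, together with $K$, it is algebraic.

There is a map $S\mapsto J(S)\subseteq S$ on the finite subsets of $B$ that has countable fibers and satisfies $|J(S)|+1<\nu$. If $\nu=\infty$, let $J(S)=S$. Otherwise we check by induction that $|J(S)|\leq m$ can be achieved on any set of size at most $\aleph_m$. For $m=0$ let $J(S)=\emptyset$. For $m>0$ well-order the set in type at most $\omega_m$. If $b=\max S$, let $J(S)=\{b\}\cup J_b(S\setminus\{b\})$, where $J_b$ is the map given by induction on the predecessors of $b$.

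For $\bx\in\R^d$ put
\[
J_\bx=J(\supp\bx),\qquad C_\bx=\{\bc\in C\mid J_\bx\subseteq\supp\|\bx-\bc\|^2\}.
\]
The set $C_\bx$ is non-empty. Otherwise, writing $\bx$ as a Nash function of its support and varying the elements of $J_\bx$, we would get a net for $C$ with fewer than $\nu$ variables. For each finite $J$ the set $Y_J=\{\bx\mid J_\bx=J\}$ is countable. Enumerate the pairs $(\bc,\|\bx-\bc\|^2)$ with $\bc\in C$ and $\bx\in Y_J$. As in~\cite[Lemma 1.2]{Sch18}, put $\bx\in Y_J$ into $X_\bc$ for the $\bc\in C_\bx$ whose pair comes last.

Towards a contradiction, suppose that $X_\bc$ contains infinitely many points $\bx^1,\bx^2,\dots$ with $\|\bx^i-\bc\|^2=r$. Since $J_{\bx^i}\subseteq\supp r$, we may assume that all of them lie in one $Y_J$. Only finitely many pairs precede $(\bc,r)$. Passing to a subsequence, we may therefore assume that:
\begin{itemize}
\item all the $C_{\bx^i}$ equal one set $C_0$, and $\|\bx^i-\bc'\|^2$ does not depend on $i$ for $\bc'\in C_0$;
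\item for each $\bc'\in C\setminus C_0$, some $b\in J$ lies outside $\supp\|\bx^i-\bc'\|^2$ for all $i$.
\end{itemize}
Write $\bx^1,\dots,\bx^n$ as Nash functions of a tuple from $B$, and let each element of $J$ take $n$ nearby values. With $i$ as one more index, we get an array as in Lemma~\ref{lem:arrays}. So $\nu\leq|J|+1$, a contradiction.
\end{proof}

\section{Counting the centers of a net}\label{sec:counting}
\subsection{Constructing nets}
The first construction rests on the linearization of spheres used in~\cite{Sch10,AI}.

\begin{proposition}\label{prop:hyperplane}
If $C$ lies in a hyperplane $H$, then $\nu(C)$ is the least number of $(d-2)$-dimensional flats whose union contains $C$.
\end{proposition}

\begin{proof}
One inequality is Lemma~\ref{lem:axes}(b). For the other, we may assume that $H=\R^{d-1}\times\{0\}$ and that the flats are $\{\bc\in H\mid\bv_j\cdot\bc=h_j\}$, with $\mathbf0\neq\bv_j\in H$. For small $t$ let
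\[
\bu=\sum_jt_j\bv_j,\qquad \bx=\bu+\Bigl(1+2\sum_jh_jt_j-\|\bu\|^2\Bigr)^{1/2}\be_d .
\]
Then $\partial_j\|\bx-\bc\|^2=2(h_j-\bv_j\cdot\bc)$ for all $\bc\in H$.
\end{proof}

Nets in orthogonal subspaces can be added. Let $\pi_1,\dots,\pi_m$ be the projections onto mutually orthogonal vector subspaces $E_1,\dots,E_m$. Summing nets in disjoint sets of variables gives
\begin{equation}\label{eq:sum}
\nu(C_1\cup\dots\cup C_m)\leq\nu(\pi_1[C_1])+\dots+\nu(\pi_m[C_m]),
\end{equation}
where the $j$-th term is computed in $E_j$.

\begin{proposition}\label{prop:lower}
Let $C\subseteq\R^d$ and $1\leq k\leq d/2$.
\begin{enumerate}
\item If $|C|\leq k(d-k)$, then $\nu(C)\leq k$.
\item If $|C|\leq k(d-k)+1$, then $\nu(C)\leq k+1$.
\item If $|C|\leq kd-\binom k2$, then $\nu(C)<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove (a) and (b) by induction on $k$. For $k=1$ they follow from Proposition~\ref{prop:hyperplane}. For $k>1$, set aside $d-1$ points of $C$, and choose a $2$-dimensional $E_1$ onto which they all have the same projection. They contribute $1$ to~\eqref{eq:sum}. Project the other points onto $E_1^\perp$ and use the inductive hypothesis, noting that
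\[
k(d-k)-(d-1)=(k-1)\bigl((d-2)-(k-1)\bigr).
\]

For (c), write $C=C_1\cup\dots\cup C_k$ with $|C_j|\leq d-j+1$. Successively choose orthonormal vectors $\bn_1,\dots,\bn_k$ such that $\bn_j$ is orthogonal to all differences of points of $C_j$. This imposes at most $d-1$ linear conditions at each step. Extend them to an orthonormal family by $\bv_1,\dots,\bv_k$, and let $E_j$ be spanned by $\bn_j$ and $\bv_j$. Each $\pi_j[C_j]$ is collinear, so Proposition~\ref{prop:hyperplane} and~\eqref{eq:sum} apply.
\end{proof}

\subsection{Excluding nets}
\begin{proposition}\label{prop:upper}
If $d\geq4k-4$, the set $C\subseteq\R^d$ is generic, and $\nu(C)\leq k$, then $|C|\leq k(d-k)$.
\end{proposition}

\begin{proof}
We use induction on $k$. An axis contains at most $d-1$ points of $C$, which settles $k\leq1$. Let $k\geq2$, take a $k$-net for $C$, and partition $C$ into sets $C_j\subseteq A_j$ with $|C_1|\geq\dots\geq|C_k|$.

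Suppose first that $|C_{k-1}|+|C_k|\leq d$. Freezing two variables and using the inductive hypothesis, we get
\[
|C|\leq(k-2)(d-k+2)+d=k(d-k)-(d-4k+4)\leq k(d-k).
\]

Otherwise every $C_i\cup C_j$ with $i\neq j$ spans $\R^d$. By Lemma~\ref{lem:axes}(b) there are mutually orthogonal planes $P_1,\dots,P_k$ such that $C_j$ lies in a translate of $P_j^\perp$. The configurations with this property form a semialgebraic subset of $\R^{d|C|}$ defined over $\Q$. The planes depend on $\sum_{j=1}^k2(d-2j)$ parameters, the translates on $2k$, and each point on $d-2$. So this set has dimension at most $2k(d-k)+(d-2)|C|$. It contains a generic point, so its dimension is $d|C|$. Hence $|C|\leq k(d-k)$.
\end{proof}

The next argument resembles Pouzet's use of Ramsey's theorem to exclude zero divisors in set algebras~\cite{Pou}.

\begin{proposition}\label{prop:Ramsey}
For every $d$ there is $N_d$ such that $\nu(C)=\infty$ for every set $C$ of $N_d$ points in general position in $\R^d$.
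\end{proposition}

\begin{proof}
Let $C=\{\bc_1,\dots,\bc_N\}$ have a net. After splitting and freezing, it is an $N$-net with $\bc_j\in A_j$. Fix $t^0$ where all $\partial_j\bx$ are non-zero, and let $\bu_S=\partial_S\bx(t^0)$. By Lemma~\ref{lem:axes}(a), $\bu_S=\mathbf0$ when $|S|>d$.

Partition $\R^d\setminus\{\mathbf0\}$ into finitely many classes such that any two vectors in one class have positive inner product. Let $\{\mathbf0\}$ be one more class. If $N$ is large in terms of $d$, Ramsey's theorem gives a set $U$ of $2d$ indices such that, for non-empty $S\subseteq U$, the class of $\bu_S$ depends only on $|S|$. Let $m$ be the largest size with a non-zero class, so that $1\leq m\leq d$. Take $T\subseteq U$ of size $2m$, and $j\in T$. Then
\[
0=2\bc_j\cdot\bu_T=\partial_T\|\bx\|^2(t^0)=\sum_{S\subseteq T,\ |S|=m}\bu_S\cdot\bu_{T\setminus S}>0,
\]
which is absurd.
\end{proof}

\section{Nets in dimension three}\label{sec:three}
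\subsection{Nets with a line as an axis}
Call $C\subseteq\R^3$ \textbf{axial} if it lies on three mutually perpendicular lines through one point. Among four non-coplanar points on such lines, two share a line, and the dihedral angle along that line is right. So a regular tetrahedron is not axial.

\begin{lemma}\label{lem:line}
If a non-coplanar set $C\subseteq\R^3$ has a net one of whose axes is a line, then $C$ is axial.
\end{lemma}

\begin{proof}
Let $A_1$ be the vertical coordinate axis, and identify the horizontal plane with $\C$, keeping the Euclidean inner product. Take $\bc,\bc'\in C$ not coplanar with $A_1$. After a rotation, $\bc=(p,h)$ and $\bc'=(p'e^{i\phi},h')$, with $p,p'>0$ and $\sin\phi\neq0$. We show that $\cos\phi=0$ and $h=h'$. Since this applies to every such pair, $C$ is axial.

There are no two orthogonal $2$-dimensional subspaces in $\R^3$. So by Lemma~\ref{lem:axes}(b) the points $\bc,\bc'$ lie on different axes, say $A_2$ and $A_3$. Write $\bx=(\xi,z)$ and $\xi=\sqrt R\,e^{i\theta}$. Then $R$ and $z$ do not depend on $t_1$, and neither do
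\[
f=\frac{R+(z-h)^2}{2p},\qquad g=\frac{R+(z-h')^2}{2p'} .
\]
Put $a=\partial_2f$, $b=\partial_3g$, $\rho=\partial_2\sqrt R$ and $\sigma=\partial_3\sqrt R$. The conditions $\bc\in A_2$ and $\bc'\in A_3$ say that $\partial_2\xi\cdot1=a$ and $\partial_3\xi\cdot e^{i\phi}=b$. Therefore $\partial_2\partial_3\xi$ does not depend on $t_1$, and
\[
\partial_2\xi=\frac{i(\rho-ae^{i\theta})}{\sin\theta},\qquad
\partial_3\xi=\frac{i(\sigma e^{i\phi}-be^{i\theta})}{\sin(\theta-\phi)} .
\]
Applying $\partial_2\partial_3$ to $\xi\cdot\xi=R$, we obtain
\begin{multline*}
\rho\sigma\cos\phi+ab-\rho b\cos\theta-a\sigma\cos(\theta-\phi)\\
=\sin\theta\,\sin(\theta-\phi)\bigl(\tfrac12\partial_2\partial_3R-\xi\cdot\partial_2\partial_3\xi\bigr).
\end{multline*}
As $t_1$ varies, $\theta$ runs through an interval, so this is an identity of trigonometric polynomials in $\theta$. The left side has degree at most $1$, and the right side is zero or has degree at least $2$. Hence
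\[
\partial_2\partial_3R=0,\qquad \rho b=a\sigma=\rho\sigma\cos\phi+ab=0 .
\]
Neither $(a,\rho)$ nor $(b,\sigma)$ vanishes identically, because $\partial_2\bx$ and $\partial_3\bx$ do not. It follows that $a=b=0$, $\rho\sigma\not\equiv0$ and $\cos\phi=0$.

From $a=b=0$ we get $\partial_2z\not\equiv0$ and $\partial_3z\not\equiv0$, and also $\partial_2\partial_3(z-h)^2=\partial_2\partial_3(z-h')^2=0$. If $h\neq h'$, the last equations give $\partial_2\partial_3z=0$ and then $\partial_2z\,\partial_3z=0$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:axial}
Let $C\subseteq\R^3$ be finite and non-coplanar. If $C$ is axial, then $\nu(C)=3$. Otherwise $\nu(C)\geq|C|\geq4$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:axes}(b) gives $\nu(C)\geq3$. The $3$-net
\[
\bigl(\sqrt{1+t_2-t_3},\ \sqrt{1+t_3-t_1},\ \sqrt{1+t_1-t_2}\bigr)
\]
has the coordinate lines as axes. If $C$ is not axial, then by Lemma~\ref{lem:line} each axis of a net for $C$ has at most one point.
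\end{proof}

\subsection{The regular tetrahedron}
\begin{theorem}\label{th:regular}
There is no net for the vertices of a regular tetrahedron.
\end{theorem}

We study a hypothetical net as a complex algebraic function. We first restrict its branching, then its poles, and finally reach a contradiction from the leading coefficients at the poles. The following elementary fact is used twice.
\begin{quote}
(Z) Let $f,g$ be non-constant rational functions on projective curves $\Gamma,\Gamma'$ over an algebraically closed field of characteristic $0$. Then $f(p)-g(q)$ vanishes to order one along a curve in $\Gamma\times\Gamma'$ that projects onto both factors.
\end{quote}

\begin{proof}[Proof of Theorem~\ref{th:regular}]
Suppose there is a net. By Lemma~\ref{lem:line}, after freezing superfluous variables it is a $4$-net $\bx$ with $A_j=\{\bc_j\}$, where $\bc_1,\dots,\bc_4$ are the vertices. Regard the coordinates of $\bx$ as elements of an algebraic closure $\Omega$ of $\C(t_1,\dots,t_4)$, and extend the inner product bilinearly. Let $K_j\subseteq\Omega$ be the algebraic closure of $\C(t_i:i\neq j)$. Then
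\[
y_j\coloneqq(\bx-\bc_j)\cdot(\bx-\bc_j)\in K_j .
\]
Moreover
\begin{equation}\label{eq:noline}
\bn\cdot\bx\notin K_j\quad\text{for all }\bn\in\C^3\setminus\{\mathbf0\}.
\end{equation}
Indeed, since $\bx$ is real we may take $\bn$ real, and then $\bn\cdot\bx\in K_j$ would give $\bc_j+\R\bn\subseteq A_j$. In particular $y_i\notin K_j$ for $i\neq j$. By symmetry, everything proved below for one pair of indices holds for all pairs.

\begin{claim}\label{cl:direction}
Let $g$ be an automorphism of $\Omega$ that fixes the compositum $K_3K_4$ pointwise. If $\bdelta=(\bx-g\bx)/2$ is non-zero, then it is not an $\Omega$-multiple of a vector of $\C^3$.
\end{claim}

\begin{proof}
The map $g$ fixes all the $t_i$, so $g[K_j]=K_j$ for all $j$. With $\bmid=(\bx+g\bx)/2$ we have $y_j-gy_j=4\bdelta\cdot(\bmid-\bc_j)$. Therefore
\begin{equation}\label{eq:delta}
\begin{gathered}
\bdelta\cdot(\bmid-\bc_3)=\bdelta\cdot(\bc_4-\bc_3)=0,\\
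\alpha\coloneqq\bdelta\cdot(\bc_1-\bc_3)\in K_1,\qquad \beta\coloneqq\bdelta\cdot(\bc_3-\bc_2)\in K_2 .
\end{gathered}
\end{equation}
Suppose $\bdelta=\varphi\bn$ with $\bn\in\C^3$. Since $\alpha,\beta$ are not both zero, $\varphi$ lies in $K_1$ or in $K_2$. Then so does $\bn\cdot(\bx-\bc_3)=\varphi\,\bn\cdot\bn$, against~\eqref{eq:noline}.
\end{proof}

\begin{claim}\label{cl:branch}
The coordinates of $\bx$ belong to $K_3K_4$.
\end{claim}

\begin{proof}
Otherwise there is $g$ as above with $\bdelta\neq\mathbf0$. Choose coordinates so that $\bc_{1},\bc_2=(\pm1,0,\sqrt2)$ and $\bc_3,\bc_4=(0,\pm1,0)$. Put
\[
P=\tfrac12(y_1+gy_1)\in K_1,\qquad Q=\tfrac12(y_2+gy_2)\in K_2,\qquad G=3\alpha^2+2\alpha\beta+3\beta^2 .
\]
Then $y_1=P-2\alpha$, $gy_1=P+2\alpha$ and $y_2=Q+2\beta$. By Claim~\ref{cl:direction}, $\alpha\neq\beta$ and $G\neq0$. From~\eqref{eq:delta} and the definitions of $P$ and $Q$ we get
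\[
\bdelta=\Bigl(\frac{\alpha+\beta}2,0,\frac{\alpha-\beta}{2\sqrt2}\Bigr),\qquad
m_1=\frac{Q-P}4,\qquad m_2=x_2,\qquad m_3=-\sqrt2\,\frac{\alpha+\beta}{\alpha-\beta}\,m_1 .
\]
Substituting in $\frac12(P+Q)=\bmid\cdot\bmid-2\sqrt2\,m_3+3+\bdelta\cdot\bdelta$ gives $-16(\alpha-\beta)^2x_2^2=\Theta$, where
\[
\Theta=G\bigl((Q-P)^2+2(\alpha-\beta)^2\bigr)+16(Q-P)(\alpha^2-\beta^2)-8(P+Q-6)(\alpha-\beta)^2 .
\]
So $x_1$, $x_3$ and $x_2^2$ lie in $K_1K_2$. If $x_2\notin K_1K_2$, an automorphism over $K_1K_2$ changes only the second coordinate of $\bx$. This contradicts Claim~\ref{cl:direction} for the pair $\{1,2\}$. Hence \emph{$\Theta$ is a square in $K_1K_2$}. We show that this is impossible. Let $\Bbbk=K_1\cap K_2$, the algebraic closure of $\C(t_3,t_4)$. The fields $K_1$ and $K_2$ are linearly disjoint over $\Bbbk$, and each has transcendence degree one over it.

\smallskip
\textbf{Case 1:} $\alpha\in\Bbbk$ or $\beta\in\Bbbk$.

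By symmetry let $\alpha\in\Bbbk$. Then $P\notin\Bbbk$, because $y_1\notin K_2$. Now
\[
\Theta=G(P-Q)^2-8(\alpha-\beta)(3\alpha+\beta)(P-Q)+(\alpha-\beta)^2(2G-16Q+48)
\]
is a quadratic polynomial in $P$ over $K_2$. If it has a double root, then $\bx=\mathbf a+P\mathbf b$ with $\mathbf a,\mathbf b\in K_2^3$. The real $t_2$-curves are then straight, which is impossible since they lie on spheres. So the roots are simple, and by (Z) both lie in $\Bbbk$. Write them as $M\pm\sqrt\Delta$, with $M,\Delta\in\Bbbk$. Then
\begin{align*}
M&=Q+4(\alpha-\beta)(3\alpha+\beta)/G,\\
G^2\Delta&=(\alpha-\beta)^2\bigl(16(3\alpha+\beta)^2-64(\alpha-\beta)(3\alpha+\beta)-G(2G-16M+48)\bigr).
\end{align*}
In the second equation the two sides are polynomials in $\beta$ over $\Bbbk$, of degree at most $4$ and exactly $6$ respectively. So $\beta\in\Bbbk$. The first equation now gives $Q\in\Bbbk$, whence $y_2\in K_1$, a contradiction.

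\smallskip
\textbf{Case 2:} $\alpha,\beta\notin\Bbbk$.

Embed $K_1$ and $K_2$ into the fields of Puiseux series over $\Bbbk$ in $1/\alpha$ and in $1/\beta$. Give $\alpha$ and $\beta$ degree one. Each non-zero element of $K_1K_2$ then has a leading form, which is a homogeneous rational function of $\alpha^{1/n}$ and $\beta^{1/n}$ for some $n$. Leading forms are multiplicative. By a \emph{root} of a form we mean a non-zero finite value of $\alpha^{1/n}/\beta^{1/n}$ at which it vanishes. The leading form of $\Theta$ has no root of odd multiplicity, whereas $G$ has $2n$ simple roots.

If $P$ or $Q$ has degree greater than $1$, the leading form of $\Theta$ is $G$ times a non-zero square, which is impossible. So $P=\lambda\alpha+\tilde P$ and $Q=\mu\beta+\tilde Q$, where $\lambda,\mu\in\Bbbk$ and $\tilde P,\tilde Q$ have degree less than $1$. The part of $\Theta$ of degree $4$ is
\[
G\cdot\bigl((\mu\beta-\lambda\alpha)^2+2(\alpha-\beta)^2\bigr),
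\]
so the second factor must be $\tau G$ for some $\tau\in\Bbbk$. This means that $\lambda^2+2=\mu^2+2=3\tau$ and $\lambda\mu+2=-\tau$. Thus either $(\lambda,\mu)=\pm(2,-2)$, or $\lambda=\mu$ and $\lambda^2=-2$.

Assume the latter, and put $T=\tilde Q-\tilde P$. If $T$ has positive degree, the leading form of $\Theta$ is $-2\lambda(\alpha-\beta)G$ times the leading form of $T$. The last factor has fewer than $n$ roots, so the product has a simple root. Otherwise let $T_0$ be the constant term of $T$. The leading form of $\Theta$ is then
\[
-2\lambda(\alpha-\beta)\bigl(T_0G+12(\alpha^2-\beta^2)\bigr).
\]
It has a simple root where $\alpha=\beta$ if $T_0\neq0$, and where $\alpha=-\beta$ if $T_0=0$. All these cases are impossible.

So $(\lambda,\mu)=\pm(2,-2)$ for every choice of the embeddings. Keeping the embedding of $K_2$ fixed, we see that $\lambda$ is the same for all embeddings of $K_1$. Take a smooth projective curve over $\Bbbk$ on which $t_2$, $y_1$ and $gy_1$ are rational functions. If $\lambda=2$, then $y_1=P-2\alpha$ has smaller pole order than $gy_1=P+2\alpha$ at every pole of $\alpha$. At all other points their pole orders agree. So $\deg y_1<\deg gy_1$. If $\lambda=-2$, the opposite strict inequality holds. But $g$ fixes $t_2$ and preserves $\Bbbk$, so the irreducible equations over $\Bbbk$ satisfied by $(t_2,y_1)$ and by $(t_2,gy_1)$ have the same bidegree. Hence $\deg y_1=\deg gy_1$, a contradiction.
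\end{proof}

Consider an irreducible hypersurface of $\C^4$ whose equation involves both $t_i$ and $t_j$. The valuations of $\Omega$ above it are trivial on $K_i$ and on $K_j$, so $K_iK_j$ is unramified there. By Claim~\ref{cl:branch}, $\bx$ can therefore ramify only along hyperplanes $t_j=\text{const}$. By purity of the branch locus, $\bx$ is a rational map on a finite unramified cover of $V_1\times\dots\times V_4$, where the $V_j\subseteq\C$ are cofinite and invariant under conjugation.

Take a real base point. The stabilizer of the germ $\bx$ in $\pi_1(V_j)$ has finite index and is invariant under conjugation. It defines a compact Riemann surface $\Gamma_j$ with a conjugation and with infinitely many real points. Since $\pi_1(\prod V_j)=\prod\pi_1(V_j)$, we may from now on regard $\bx$ as a rational map on
\[
\Gamma_1\times\Gamma_2\times\Gamma_3\times\Gamma_4
\]
that commutes with conjugation.

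A \textbf{pole} is an irreducible component $D$ of the polar divisor of $\bx$. Its \textbf{type} is the set of those $j$ for which $D$ is not a union of curves parallel to $\Gamma_j$. Each $j$ belongs to the type of some pole, because $\bx$ depends on $t_j$. Let $\bv_D\neq\mathbf0$ be the leading coefficient of $\bx$ along $D$. If $j$ is in the type, then $y_j$ is finite along $D$, so $\bv_D$ is \emph{isotropic}, that is, $\bv_D\cdot\bv_D=0$. If $i$ and $j$ are both in the type, then also $\bv_D\cdot(\bc_i-\bc_j)=0$. A non-zero isotropic vector cannot be orthogonal to two independent real vectors, so types have at most two elements.

A pole of type $\{i,j\}$ is the preimage of a curve in $\Gamma_i\times\Gamma_j$ that projects onto both factors. A pole of type $\{j\}$ is the preimage of a point of $\Gamma_j$. In this case we compute $\bv_D$ using a local coordinate on $\Gamma_j$, so that it is a rational function of the other three variables.

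\begin{claim}\label{cl:one}
If $D$ has type $\{1\}$, then $\bv_D$ depends on at most one variable.
\end{claim}

\begin{proof}
For $j\neq1$ the function $f_j=\bv_D\cdot(\bc_j-\bc_1)$ does not depend on $t_j$, because it is proportional to a polar coefficient of $y_j$. Let $\bn$ be a unit normal to the face $\bc_1\bc_2\bc_3$. Isotropy gives
\[
(\bv_D\cdot\bn)^2=a(f_2-\kappa f_3)(f_2-\bar\kappa f_3)
\]
for constants $a\neq0$ and $\kappa\notin\R$. If $\bv_D$ depends on both $t_2$ and $t_3$, it follows that $f_3$ depends on $t_2$ and $f_2$ depends on $t_3$. For generic $t_4$ the right side then has a simple zero by (Z), so it is not a square.
\end{proof}

Let $\be$ be the unit vector along $\bc_2-\bc_1$, and choose $\bv\in\C^3$ with $\bv\cdot\bv=\bv\cdot\be=0$ and $\bv\cdot\bar\bv=\frac12$. Write
\begin{equation}\label{eq:frame}
\bx-\bc_1=w\bv+w'\bar\bv+z\be,\qquad\text{so that}\qquad y_1=ww'+z^2 .
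\end{equation}
Here $z$ is an affine function of $y_1-y_2$.

\begin{claim}\label{cl:poles}
The type of every pole has exactly one element.
\end{claim}

\begin{proof}
Suppose $D$ has type $\{1,2\}$. Along $D$ both $y_1$ and $z$ are finite. Exchanging $\bv$ and $\bar\bv$ if necessary, $w$ has a pole along $D$ and $w'$ vanishes on $D$. For $l=3,4$ the derivation $\partial_l$ is tangent to $D$. Differentiate $y_l-y_1$, which is affine in $\bx$, and use $\partial_ly_l=0$ and $\bv\cdot(\bc_l-\bc_1)\neq0$. This shows that $\partial_lw$, and hence $\partial_l\bx$, is finite along $D$. By symmetry:
\begin{equation}\label{eq:tangent}
\text{along a pole of type $\{i,j\}$, the map $\partial_l\bx$ is finite for $l\notin\{i,j\}$.}
\end{equation}
Let $D'$ be a pole whose type contains $3$, and let $F$ be a component of $D\cap D'$. If $D'$ has type $\{3\}$ or $\{3,4\}$, no third pole contains $F$. If it has type $\{1,3\}$, a third pole containing $F$ must have type $\{2,3\}$, and vice versa.

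Suppose $D'$ has type $\{3\}$, with local equation $s=0$ and order $q$. Then $s^qw'$ is holomorphic at a generic point of $F$ and vanishes on $D$. So $\bv\cdot\bv_{D'}=0$ on $F$. Now $F$ projects onto each of $\Gamma_1,\Gamma_2,\Gamma_4$, so Claim~\ref{cl:one} gives $\bv\cdot\bv_{D'}\equiv0$. The conjugate pole $\bar D$ gives $\bar\bv\cdot\bv_{D'}\equiv0$ in the same way. As $\bv_{D'}$ is isotropic, it must be zero, a contradiction.

So the type of $D'$ has two elements. Orthogonal isotropic vectors of $\C^3$ are parallel, and no two edges of the tetrahedron are parallel. Hence $\bv\cdot\bv_{D'}\neq0$, that is, $w'$ has a pole along $D'$. Choose $l\in\{1,2\}$ outside the type of $D'$. If no third pole contains $F$, then by~\eqref{eq:tangent} the function $\partial_lw'$ is holomorphic at a generic point of $F$. There $D$ is transversal to the $t_l$-direction, and $w'$ vanishes on $D$. Integrating in $t_l$ shows that $w'$ is holomorphic at that point, a contradiction.

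We conclude that poles of types $\{1,2\}$ and $\{3,4\}$ cannot coexist, and that there are poles of both types $\{1,3\}$ and $\{2,3\}$. Likewise there are poles of both types $\{1,4\}$ and $\{2,4\}$. But by symmetry the types $\{1,3\}$ and $\{2,4\}$ cannot coexist either.
\end{proof}

For each $j$ fix a pole of type $\{j\}$, lying over $p_j\in\Gamma_j$, of order $q_j$ and with leading coefficient $\bv_j$. Write $i\to j$ if $\bv_i$ depends on $t_j$. By Claim~\ref{cl:one}, at most one arrow leaves each index. Call $i$ and $j$ \textbf{unlinked} if there is no arrow between them. At generic real values of the variables, let $\Pi_j$ be the real plane spanned by the real and imaginary parts of $\bv_j$.

\begin{claim}\label{cl:unlinked}
If $1$ and $2$ are unlinked, then $\bc_2-\bc_1\in\Pi_1\cap\Pi_2$, and the directions of $\bv_1$ and $\bv_2$ depend on the same variables.
\end{claim}

\begin{proof}
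Fix generic real points of $\Gamma_3$ and $\Gamma_4$. For $j=1,2$ let $1/\sigma_j$ be the local coordinate at $p_j$. By Claim~\ref{cl:poles}, $\bx$ is a series in monomials $\sigma_1^a\sigma_2^b$ with $a\leq q_1$ and $b\leq q_2$. Since $1$ and $2$ are unlinked, the only terms with $a=q_1$ or $b=q_2$ are $\bv_1\sigma_1^{q_1}$ and $\bv_2\sigma_2^{q_2}$. So the edges of the Newton polygon that are maximal for positive weights form a broken line from $(q_1,0)$ to $(0,q_2)$.

Let $w^*\bv+w'^*\bar\bv+z^*\be$ be the part of $\bx$ on one such edge. The function $y_1$ involves only $\sigma_2$, and $y_2$ only $\sigma_1$. So $z$ has no mixed monomials, and $z^*$ can involve only $\sigma_1^{q_1}$ and $\sigma_2^{q_2}$. For the same reason the weight of $y_1$ does not exceed that of $\bx$, and~\eqref{eq:frame} gives
\[
w^*w'^*=-(z^*)^2 .
\]
If $z^*$ were a single non-zero term, then $w^*$ and $w'^*$ would be single terms, with an endpoint of the edge midway between their exponents. The edge would then reduce to a point. So one of the following holds:
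\begin{enumerate}[label={\upshape(\roman*)}]
\item $z^*=0$ on every edge. Then $\bv_1,\bv_2$ are both multiples of $\bv$, or both multiples of $\bar\bv$.
\item There is only one edge, and $z^*=z_1\sigma_1^{q_1}+z_2\sigma_2^{q_2}$ with $z_1z_2\neq0$.
\end{enumerate}
The same applies with $\bar p_2$ in place of $p_2$, which replaces $\bv_2$ by $\bar\bv_2$. Which alternative holds is decided by whether $\bv_1\cdot\be$ vanishes. Alternative (i) cannot hold both times, since $\bv_2$ and $\bar\bv_2$ are not parallel. So (ii) holds both times.

Write $\bv_j=w_j\bv+w_j'\bar\bv+z_j\be$ and $\omega_j=w_j/z_j$. As $w_jw_j'=-z_j^2$, the non-zero number $\omega_j$ determines the direction of $\bv_j$, and conversely. Let $n=\gcd(q_1,q_2)$ and $\zeta=\sigma_2^{q_2/n}\sigma_1^{-q_1/n}$. Then $w^*\sigma_1^{-q_1}$ is a polynomial $w_1+\dots+w_2\zeta^n$ dividing $(z_1+z_2\zeta^n)^2$. Taking the product of its roots gives
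\[
(\omega_1/\omega_2)^{2n}=1 .
\]
Real points are Zariski dense, so $\omega_1/\omega_2$ is constant. This proves the second assertion.

Replacing $\bv_2$ by $\bar\bv_2$ replaces $\omega_2$ by $-1/\bar\omega_2$. Hence $|\omega_1|=|\omega_2|=1/|\omega_2|$, and so $|w_j|=|w_j'|$. Finally
\[
\det(\bv_j,\bar\bv_j,\be)=(|w_j|^2-|w'_j|^2)\det(\bv,\bar\bv,\be)=0,
\]
which says that $\be\in\Pi_j$.
\end{proof}

We can now finish. Let $\{i,j,k,l\}=\{1,2,3,4\}$, and suppose that $i\to j$ and that $i,k$ are unlinked. The plane $\Pi_i$ contains $\bc_k-\bc_i$, which is not orthogonal to $\bc_j-\bc_i$. So $\bv_i\cdot(\bc_j-\bc_i)$ is non-zero, and it does not depend on $t_j$. Therefore the \emph{direction} of $\bv_i$ depends on $t_j$. By Claim~\ref{cl:unlinked} so does that of $\bv_k$, and $k\to j$. At most one arrow leaves $l$, so $l$ is unlinked with one of $i,k$, say with $i$. Then $\Pi_i$ is always parallel to the face $\bc_i\bc_k\bc_l$. The direction of $\bv_i$ is thus constant, a contradiction.

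Hence $i\to j$ implies $k\to i$ and $l\to i$. Applying this to $k\to i$ gives $l\to k$, so two arrows leave $l$, which is impossible. There are therefore no arrows at all. By Claim~\ref{cl:unlinked} the plane $\Pi_1$ contains the three independent vectors $\bc_j-\bc_1$. This contradiction proves the theorem.
\end{proof}

\section{The main results}\label{sec:main}
We now translate the last two sections by means of Theorem~\ref{th:criterion}.

\begin{theorem}\label{th:main}
Let $n\geq1$, $d\geq4n$ and $N=(n+1)(d-n-1)+1$. The following are equivalent:
\begin{enumerate}
\item $2^{\aleph_0}\leq\aleph_n$.
\item Every generic set of $N$ points of $\R^d$ is covering.
\item $\R^d$ is a union of $N$ sprays.
\end{enumerate}
Moreover, if $2^{\aleph_0}=\aleph_n$, then $s(d)=N$.
\end{theorem}

\begin{proof}
Let $k=n+1$, so that $d\geq4k-4\geq2k$ and $N=k(d-k)+1$. By Proposition~\ref{prop:upper}, a generic set of $N$ points has $\nu\geq n+2$. Hence (a) implies (b), and clearly (b) implies (c). By Proposition~\ref{prop:lower}(b), every set of at most $N$ points has $\nu\leq n+2$, so (c) implies (a). By Proposition~\ref{prop:lower}(a), a set of fewer than $N$ points has $\nu\leq n+1$, so it is not covering if $2^{\aleph_0}\geq\aleph_n$.
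\end{proof}

\begin{corollary}
For $d\geq4$, the space $\R^d$ is not a union of $2d-4$ sprays, and it is a union of $2d-3$ sprays if and only if $\CH$ holds.
\end{corollary}

\begin{remark}
Some lower bound on $d$ beyond $d\geq2n+2$ is needed in Theorem~\ref{th:main}. For $d=6$ and $n=2$ the formula gives $N=10$. Given ten points of $\R^6$, let $\bn$ be normal to a hyperplane through six of them. Choose a plane $E_1$ orthogonal to $\bn$ and to the differences of the other four. These four project to one point of $E_1$. The six project into a hyperplane of $E_1^\perp\cong\R^4$, where two $2$-dimensional flats contain them. By~\eqref{eq:sum} we have $\nu\leq3$, so ten sprays can cover $\R^6$ only under $\CH$.
\end{remark}

\begin{theorem}\label{th:four}
The space $\R^3$ is a union of four sprays centered at the vertices of any regular tetrahedron, and $s(3)=4$.
\end{theorem}

\begin{proof}
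The vertices have $\nu=\infty$ by Theorem~\ref{th:regular}. Any three points have $\nu\leq2$ by Proposition~\ref{prop:lower}(b).
\end{proof}

Next we turn to the conjecture of~\cite{AI}.

\begin{theorem}\label{th:simplex}
Let $C$ consist of $d+1$ affinely independent points of $\R^d$.
\begin{enumerate}
\item Let $d=3$. If $C$ is axial, it is covering if and only if $\CH$ holds. If $C$ is not axial, it is covering whenever $2^{\aleph_0}\leq\aleph_2$. So the conjecture for $d=3$ is equivalent to $\CH$.
\item Let $d=4$. If $C$ is covering, then $\CH$ holds. The converse is true for generic $C$.
\item If $d\geq5$, then $C$ is not covering.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Corollary~\ref{cor:axial}. Parts (b) and (c) follow from Theorem~\ref{th:main} and its corollary, since $d+1\leq2d-4$ for $d\geq5$.
\end{proof}

\begin{theorem}\label{th:finite}
For every $d$ there is a natural number $N_d$ such that, whatever the size of the continuum, any $N_d$ points in general position in $\R^d$ form a covering set. On the other hand, if $2^{\aleph_0}>\aleph_\omega$ and $k=\lfloor d/2\rfloor$, then
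\[
s(d)>kd-\binom k2=\tfrac38d^2+O(d).
\]
\end{theorem}

\begin{proof}
Apply Propositions~\ref{prop:Ramsey} and~\ref{prop:lower}(c).
\end{proof}

Proposition~\ref{prop:hyperplane} solves, for sprays, the problem on centers in a hyperplane posed in Section~5 of the arXiv version of~\cite{AI}.

\begin{theorem}\label{th:coplanar}
Let $C\neq\emptyset$ be a finite subset of a hyperplane of $\R^d$, and let $k$ be the least number of $(d-2)$-dimensional flats whose union contains $C$. Then $C$ is covering if and only if $2^{\aleph_0}<\aleph_{k-1}$.
\end{theorem}

If $C$ is in general position in the hyperplane, then $k=\lceil|C|/(d-1)\rceil$, and we recover the main theorem of~\cite{AI}.

Our results determine $s(d)$ in all dimensions under $\CH$, and for $d=3$ outright. They do not determine it for $4\leq d<4n$ when $2^{\aleph_0}=\aleph_n$, nor for $d\geq4$ when $2^{\aleph_0}>\aleph_\omega$. Our $N_d$ is a Ramsey number, far above the quadratic lower bound. Also, the proof of Theorem~\ref{th:regular} uses the shape of the tetrahedron.

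\begin{problem}
Does $\ZFC$ prove that $s(d)=O(d^2)$? Does it prove that the vertices of every non-axial tetrahedron form a covering set?
\end{problem}

\end{document}
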